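# High-dimensional limit of SGD on dependent data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the high-dimensional limit of stochastic gradient descent (SGD) on jointly Gaussian samples with arbitrary summable dependence. The loss may be nonconvex, the batch sizes are arbitrary, and the number of steps is proportional to the dimension. One theorem covers Markov streams, single shuffle, random reshuffling and temporal difference learning. It couples the iterates to a Gaussian process, with an error that is polynomially small in the dimension. For stationary streams the limit is a diffusion whose coefficients are statistics of a nonlinear filter, and it differs at leading order from the classical small-stepsize diffusion. We obtain closed formulas for least squares and an exact order-one bias for TD(0). The proof replaces the martingale method by a relative entropy estimate and Talagrand's transport inequality.

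## 1 Introduction

When SGD runs in dimension $d$ for order $d$ steps of size of order $1/d$, its risk concentrates around a deterministic curve. For one-pass least squares, Collins-Woodfin and Paquette [CP] identified this curve by comparing SGD to a diffusion called homogenized SGD. The comparison was extended to multi-index models in [CPPS]. Both proofs use martingales and require a fresh independent sample at each step. In applications, data are more often swept in shuffled epochs, read from a time series, or generated along a trajectory.

This article finds the limit for dependent Gaussian data. Dependence does not average out, because each update changes the prediction on a correlated sample by an amount of order one. The limit has to retain this feedback.

**Stochastic gradient descent with dependent samples.** Let $a_1,\dots,a_n\in\mathbb R^d$ be the rows of a matrix $A$, listed in order of use, with repetitions allowed. Split $\{1,\dots,n\}$ into consecutive intervals called *batches*. Let $\tau(k)$ be the number of indices in the batches before that of $k$. Let $\mathcal T$ consist of $0$ and the last indices of the batches. We study

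$$h_k=a_k\cdot x_{\tau(k)},\qquad x_k=x_{k-1}-\tfrac1d\,g_k(h)\,a_k. \tag{1.1}$$

The deterministic map $g:\mathbb R^n\to\mathbb R^n$ is *causal*, meaning that $g_k$ depends only on those $h_l$ with $\tau(l)\le\tau(k)$. A matrix $B$ is causal if it is causal as a map. It is *strictly causal* if $B_{kl}=0$ unless $l\le\tau(k)$.

Least squares with label noise $w_k$ is the case $g_k(h)=\gamma(h_k-w_k)$, with $x$ the estimation error. More generally, consider a multi-index model with student $\theta\in\mathbb R^{d\times m}$, teacher $\tilde\theta\in\mathbb R^{d\times\tilde m}$ and losses $\mathcal L_k$:

$$\theta_k=\theta_{k-1}-\tfrac\gamma d\,a_k\,\nabla_1\mathcal L_k(\theta_{k-1}^Ta_k,\tilde\theta^Ta_k)^T. \tag{1.2}$$

To put this in the form (1.1), take $x=(\theta,\tilde\theta)$, replace $a_k$ by the batch $(a_k\otimes e_p)_{p\le m+\tilde m}$, and set the teacher components of $g$ to zero. The change of dimension is harmless, since the equations below are invariant under $(d,g)\mapsto(d',(d'/d)g)$. Label noise and data orders that are independent of the samples are handled by conditioning on them.

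**Data and stepsize assumptions.** We write $\|\cdot\|$ for the Euclidean and operator norms, and $\langle\cdot,\cdot\rangle$ for the Hilbert–Schmidt inner product. Fix $\kappa\ge1$. Constants $C,c>0$ depend only on $\kappa$, and $d$ is large.

**Assumption 1.1.** The $a_k$ are centered and jointly Gaussian, and $K_{kl}:=\mathbb E\,a_ka_l^T$ satisfies $\max_k\sum_l\|K_{kl}\|\le\kappa$. Moreover $n\le\kappa d$, and $x_0$ is deterministic with $\|x_0\|\le\kappa$.

The matrices $K_{kl}$ need not be stationary, symmetric or commuting.

**Assumption 1.2.** The map $g$ is $C^1$, with $\|g(0)\|\le\kappa\sqrt d$ and $\|Dg(h)-Dg(h')\|_{HS}\le\kappa\|h-h'\|$.

To describe the feedback between correlated samples, set

$$\rho_{kl}=\tfrac1d\operatorname{tr}(K_{kl})\,1_{l\le\tau(k)},\qquad \Gamma(u)=g(h)\quad\text{where}\quad h=u-\rho\,g(h). \tag{1.3}$$

The last equation has a unique solution, found by forward substitution.

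**Assumption 1.3.** The map $\Gamma$ is $\kappa$-Lipschitz.

This is a deterministic condition on the stepsize. It holds in the standard settings.

**Proposition 1.4.** *In (1.2), let the samples satisfy Assumption 1.1. Suppose that $\gamma$, $m+\tilde m$, $\frac1d\sum_k\|\nabla\mathcal L_k(0)\|^2$ and the second and third derivatives of the $\mathcal L_k$ are bounded by $\kappa$. After enlarging $\kappa$, Assumptions 1.2 and 1.3 hold in each of the following cases.*

*(a) $0\preceq\nabla_1^2\mathcal L_k\preceq\Lambda I$ and $\gamma\Lambda\max_k\frac1d\operatorname{tr}K_{kk}\le2-1/\kappa$.*

*(b) $\|\rho\|\sup_h\|Dg(h)\|\le1/2$.*

*(c) The $a_k$ are taken from a set of independent samples, in any order, and each sample is used at most $\kappa$ times.*

Cases (b) and (c) need no convexity, and (c) allows any fixed $\gamma$.

**Homogenized SGD.** The limit is driven by two independent centered Gaussian families, $z\in\mathbb R^n$ and $\xi_1,\dots,\xi_n\in\mathbb R^d$. With $X_0=x_0$, let

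$$X_k=X_{k-1}-\frac1d\Big(\xi_k+\sum_lR_{kl}K_{kl}X_{\tau(l)}\Big),\qquad H=z-\Theta G,\qquad G=g(H). \tag{1.4}$$

The coefficients are deterministic. With $\Phi_{kl}=-d\,\partial X_k/\partial\xi_l\in\mathbb R^{d\times d}$, they are

$$\begin{aligned}\mathbb E\,z_kz_l&=\mathbb E\,X_{\tau(k)}^TK_{kl}X_{\tau(l)},&\Theta_{kl}&=\tfrac1d\langle K_{kl},\Phi_{\tau(k),l}\rangle,\\ \mathbb E\,\xi_k\xi_l^T&=\mathbb E[G_kG_l]\,K_{kl},&R_{kl}&=\mathbb E\,\partial G_k/\partial z_l.\end{aligned} \tag{1.5}$$

These equations determine a unique law, one batch at a time. The process $X$ before a batch determines $\Theta$ and $z$ on that batch. These determine $G$, then $R$ and $\xi$, and then the next values of $X$. The prescribed covariances are positive semidefinite, being those of $(\tilde a_k\cdot X_{\tau(k)})_k$ and $(G_k\tilde a_k)_k$ for an independent copy $\tilde a$ of the data. The process $X$ is Gaussian. For one-pass least squares, $\Theta=0$ and $R=\gamma I$, which gives a discrete form of the diffusion in [CP].

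An event has *overwhelming probability* if its failure probability decays faster than any power of $d$. As in [CP], for quadratic $q$ we put $\|q\|_{C^2}=\|\nabla^2q\|+\|\nabla q(0)\|+|q(0)|$.

**Theorem 1.5.** *Under Assumptions 1.1–1.3, there is a coupling of (1.1) and (1.4) such that*

$$\mathbb E\Big[1\wedge\Big(\max_{k\in\mathcal T}\|x_k-X_k\|+d^{-1/2}\|h-H\|\Big)\Big]\le Cd^{-1/20}.$$

*Moreover, for each quadratic $q$, with overwhelming probability*

$$\max_{k\in\mathcal T}|q(x_k)-\mathbb E\,q(X_k)|\le C\|q\|_{C^2}\,d^{-1/20}.$$

The coupling describes the whole iterate, and hence test losses. It also describes the predictions $h$, and hence training losses.

**Explicit risk curves.** For stationary data the memory in (1.4) can be summed. Let $(A_k)_{k\in\mathbb Z}$ be a stationary centered Gaussian sequence of $d\times m$ matrices with columns $a_k^p$, where $m\le\kappa$. Suppose $K_j^{pp'}=\mathbb E\,a_j^p(a_0^{p'})^T$ has norm at most $\kappa e^{-|j|/\kappa}$. Consider

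$$x_k=x_{k-1}-\tfrac1dA_kf(A_k^Tx_{k-1}),\qquad k\le\kappa d,\quad\|x_0\|\le\kappa. \tag{1.6}$$

Here $f:\mathbb R^m\to\mathbb R^m$ is $C^3$, and $f(0)$ and the first three derivatives of $f$ are bounded by $\kappa$. Gaussian labels or noise can be included through an extra coordinate of $x$ that is frozen at $1$. In this setting $\Gamma$ is the filter

$$\Gamma_k(z)=f\Big(z_k-\sum_{j=1}^{k-1}\rho_j\Gamma_{k-j}(z)\Big),\qquad\rho_j^{pp'}=\tfrac1d\operatorname{tr}K_j^{pp'}.$$

Given a $d\times d$ matrix $P\succeq0$, let $z$ be the stationary centered Gaussian sequence with $\mathbb E\,z_j^pz_0^{p'}=\operatorname{tr}(K_j^{pp'}P)$. Define

$$R_j^{pp'}(P)=\lim_{k\to\infty}\mathbb E\frac{\partial\Gamma^p_{k+j}}{\partial z^{p'}_k},\qquad Q_j^{pp'}(P)=\lim_{k\to\infty}\mathbb E\,\Gamma^p_{k+j}\Gamma^{p'}_k,$$

$$B(P)=\sum_{j\ge0}\sum_{p,p'}R_j^{pp'}(P)K_j^{pp'},\qquad\Sigma(P)=\sum_{j\in\mathbb Z}\sum_{p,p'}Q_j^{pp'}(P)K_j^{pp'}.$$

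**Theorem 1.6.** *Suppose this filter satisfies Assumption 1.3 on every finite horizon. Then the limits above exist, and*

$$\mathrm d\mathcal X_t=-B(P_t)\mathcal X_t\,\mathrm dt+\sqrt{\Sigma(P_t)/d}\;\mathrm dW_t,\qquad P_t=\mathbb E\,\mathcal X_t\mathcal X_t^T,\quad\mathcal X_0=x_0, \tag{1.7}$$

*has a unique solution, where $W$ is standard Brownian motion. For each quadratic $q$, with overwhelming probability*

$$\max_{k\le\kappa d}|q(x_k)-\mathbb E\,q(\mathcal X_{k/d})|\le C\|q\|_{C^2}\,d^{-1/20}.$$

For linear updates the filter can be solved. Let $(a_k)$ and $(w_k)$ be independent stationary centered Gaussian sequences in $\mathbb R^d$ and $\mathbb R$, with exponentially decaying covariances as above. Put

$$K_j=\mathbb E\,a_ja_0^T,\qquad\sigma_j=\tfrac1d\operatorname{tr}K_j,\qquad\hat K(\vartheta)=\sum_jK_je^{-ij\vartheta},\qquad s=\tfrac1d\operatorname{tr}\hat K.$$

Let $s_w$ be the spectral density of $w$. Define

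$$\phi(\lambda)=\sum_{j\ge0}\phi_j\lambda^j=\Big(1+\gamma\sum_{j\ge1}\sigma_j\lambda^j\Big)^{-1}. \tag{1.8}$$

Integrals in $\vartheta$ are averages over the circle, with $\phi$ evaluated at $e^{-i\vartheta}$.

**Corollary 1.7 (least squares).** *Run SGD with stepsize $\gamma/d$ on the labels $a_k\cdot\tilde\theta+w_k$, where $\gamma\le\kappa$ and $\gamma\sigma_0\le2-1/\kappa$. Theorem 1.6 holds for the error $\theta_k-\tilde\theta$, with limit*

$$\mathrm dV=-\gamma\sum_{j\ge0}\phi_jK_jV\,\mathrm dt+\gamma\Big(\frac1d\int|\phi|^2\big(\mathbb E\,V^T\hat KV+s_w\big)\hat K\Big)^{1/2}\mathrm dW.$$

*Consequently*

$$\frac{\mathrm d}{\mathrm dt}\mathbb E\|V\|^2=-\gamma\int|\phi|^2\Big((2-\gamma\sigma_0)\,\mathbb E\,V^T\hat KV-\gamma s\,s_w\Big). \tag{1.9}$$

*If $K_j=r^{|j|}K$ with $|r|<1$ and $\operatorname{tr}K=d$, and $w$ is white with variance $\eta^2$, then the excess risk $\mathscr P=\frac12\mathbb E\,V^TKV$ solves*

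$$\mathscr P(t)=\tfrac12V_0^TKe^{-2\gamma\mu_1tK}V_0+\frac{\gamma^2}d\int_0^t\operatorname{tr}\big(K^2e^{-2\gamma\mu_1(t-t')K}\big)\big(\mu_3\mathscr P(t')+\tfrac12\mu_2\eta^2\big)\,\mathrm dt',$$

*where*

$$\mu_1=\frac{1-r^2}{1-r^2(1-\gamma)},\qquad\mu_2=\frac{1-r^2}{1-r^2(1-\gamma)^2},\qquad\mu_3=\frac{2\mu_1-(2-\gamma)\mu_2}\gamma.$$

At $r=0$ this is the unregularized Volterra equation of [CP]. Classical averaging [KY] gives the $\gamma\to0$ values $\mu_1=\mu_2=1$ and $\mu_3=(1+r^2)/(1-r^2)$. For $K=I$, those values predict divergence once $\gamma>2(1-r^2)/(1+r^2)$. By (1.9), the true limit is stable for all $\gamma<2$, whatever the correlation time.

**Corollary 1.8 (temporal difference learning).** *Let $(a_k)$ be the stationary Gaussian Markov chain with $K_j=r^{|j|}I$, where $0<r<1$. Take rewards $u\cdot a_k$ with $\|u\|\le1$ and discount $\beta\in(0,1)$, so that the value function has coefficient vector $u/(1-\beta r)$. Suppose $\gamma':=\gamma(1-\beta r)\in(0,2)$. Then Theorem 1.6 applies to TD(0),*

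$$\theta_k=\theta_{k-1}+\tfrac\gamma d\,a_k\big(u\cdot a_k+\beta\,\theta_{k-1}\cdot a_{k+1}-\theta_{k-1}\cdot a_k\big),$$

*and the mean of the limit converges as $t\to\infty$ to $u/(1-\beta(1-\gamma')r)$.*

Thus, on average, TD(0) learns the value function for the wrong discount $\beta(1-\gamma')$, although the true value function is exactly representable.

**Comparison to the multi-pass case.** Suppose step $k$ uses sample $i_k$ from an independent data set with covariance $K$. Then $K_{kl}=K\,1_{i_k=i_l}$, and the equation for $H$ splits into independent small systems, one for each sample. By Proposition 1.4(c), Theorem 1.5 covers single shuffle and random reshuffling over any fixed number of epochs, with nonconvex losses and general $K$.

Sampling with replacement is not covered, since its largest multiplicity is unbounded. It is treated for least squares in [PPAP]. Fan and Wang [FW] treat it for multi-index models with independent samples that have independent isotropic coordinates.

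**Discussion.** High-dimensional limits for independent one-pass data go back to [SS]; see also [BGJ, CP, CPPS]. Rigorous dynamical mean-field theory for gradient flow and for proportional batches is developed in [CCM, GTMKZ], and (1.4)–(1.5) has the correlation and response structure familiar from that theory. Reeves [Ree] gives Gaussian couplings for first-order methods with $o(\log d)$ matrix–vector products, allowing matrix-variate correlations. The recursion (1.1) takes order $d$ strongly interacting steps.

For Markov data, the bias of constant-stepsize methods was studied in [BJNNW]. It was expanded in powers of the stepsize, at fixed dimension, in [HCX]. Learning curves for batched TD were derived by physics methods in [BMKP], and [CMM] shows that temporal correlation can help SGD learn juntas. To our knowledge, no high-dimensional limit was previously proved for nonlinear small-batch SGD on a dependent stream or with shuffled epochs.

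Several ingredients of the proof are borrowed. Freezing the iterate on time blocks follows [CCM, FW], and regularizing with small noise follows [BMN]. Averaging a path density over Gaussian disorder goes back to [BG]. The main new step is the entropy bound of Lemma 2.4. It handles all blocks at once, so their number can be a power of $d$.

The results require Gaussian data, smooth losses and a fixed horizon $n/d$. For independent data, [CP] allows non-Gaussian samples and logarithmic horizons, and has a better rate. We do not expect the exponent $1/20$ to be sharp.

**Organization.** Section 2 deduces Theorem 1.5 from four lemmas. Section 3 proves these lemmas and Proposition 1.4. Section 4 treats stationary streams.

## 2 Main argument of proof

We use Gaussian concentration, the Gaussian Poincaré inequality and Gaussian integration by parts. We also use Talagrand's inequality [Tal]: if a law has relative entropy $\mathcal H$ with respect to a standard Gaussian law, then the two can be coupled with mean squared distance at most $2\mathcal H$.

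Three elementary facts will be used repeatedly.

- By the Schur test, a matrix with $|B_{kl}|\le\|K_{kl}\|$ has norm at most $\kappa$. So does the covariance of $(a_1,\dots,a_n)$.
- Gronwall's inequality: if $m_k\ge0$ and $0\le\varphi(t)\le b+\sum_{k\le t}m_k\varphi(\tau(k))$ for all $t\in\mathcal T$, then $\varphi\le b\exp\sum_km_k$.
- Give the indices positive weights of total at most $Cd$, and let $\delta\le1$. Greedily merging consecutive batches yields at most $C/\delta$ *blocks*, each of which is a single batch or has weight at most $\delta d$. Indeed, any two consecutive blocks have total weight above $\delta d$.

Let $D,D'$ be causal and $N,N'$ strictly causal. Put $J=(I+DN)^{-1}D$ and $J'=(I+D'N')^{-1}D'$. Since $J=(I-JN)D$ and $J'=D'(I-N'J')$,

$$J-J'=(I-JN)(D-D')(I-N'J')-J(N-N')J'. \tag{2.1}$$

Now $D\Gamma=(I+Dg\,\rho)^{-1}Dg$ and $\Gamma(\rho g(0))=g(0)$. Therefore $\Gamma$ is causal and

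$$\|\Gamma(0)\|\le C\sqrt d,\qquad\|D\Gamma(u)-D\Gamma(u')\|_{HS}\le C\|u-u'\|. \tag{2.2}$$

Let $L_{kl}=\frac1d(a_k\cdot a_l)1_{l\le\tau(k)}$ and $E=L-\rho$. Write $\mathbf g=g(h)$ for the output of (1.1). Then $h=Ax_0-L\mathbf g$, so

$$h+\rho\mathbf g=Ax_0-E\mathbf g,\qquad\mathbf g=\Gamma(Ax_0-E\mathbf g).$$

**Lemma 2.1.** *There is an event $\mathcal E$ of overwhelming probability on which the following hold.*

*(i) $\|A\|\le C\sqrt d$ and $\|\mathbf g\|\le C\sqrt d$.*

*(ii) $\|E_{II}\|\le C(\sqrt{|I|/d}+d^{-1/2}\log^2d)$ for every interval $I$ that is a union of batches.*

*(iii) If $\hat g=\Gamma(Ax_0-E\hat g+\mathsf r)$, then $\|\mathbf g-\hat g\|\le C\|\mathsf r\|$.*

It therefore suffices to construct an approximate solution of the SGD equation out of the limit process. We do so through a coarse version of (1.4).

Take blocks $I_1,\dots,I_M$, each a union of consecutive batches. Let $t_b$ be the last index of $I_b$, let $t_0=0$, and put $\tau'(k)=t_{b-1}$ for $k\in I_b$. Take $\epsilon\ge0$ with $M\epsilon^2\le1$. The *coarse process* is defined by $X'_0=x_0$ and

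$$X'_k=X'_{k-1}-\frac1d\Big(\xi'_k+\sum_lR'_{kl}K_{kl}X'_{\tau'(l)}\Big),\qquad G'=\Gamma(U'),\qquad U'=z'-\Delta'G'. \tag{2.3}$$

Here $R'=\mathbb E\,\partial G'/\partial z'$, and

$$\Phi'_{kl}=-d\,\frac{\partial X'_k}{\partial\xi'_l}=1_{l\le k}I+\Psi'_{kl},\qquad\Delta'_{kl}=\tfrac1d\langle K_{kl},\Psi'_{\tau'(k),l}\rangle.$$

The independent centered Gaussian families $z'$ and $\xi'$ have covariances

$$\mathbb E\,z'_kz'_l=\mathbb E\,X'^{\,T}_{\tau'(k)}K_{kl}X'_{\tau'(l)}+\epsilon^21_{k=l},\qquad\mathbb E\,\xi'_k\xi'^{\,T}_l=\mathbb E[G'_kG'_l]K_{kl}+\epsilon^2d\,1_{k=l\in\{t_1,\dots,t_M\}}I.$$

Differentiating (2.3) gives

$$\Psi'_{kl}=-\frac1d\sum_{i\le k}\sum_jR'_{ij}K_{ij}\Phi'_{\tau'(j),l}. \tag{2.4}$$

In particular, $\Psi'_{kl}$ and $\Delta'_{kl}$ vanish unless $l\le\tau'(k)$. The process is again constructed batch by batch. When $\tau'=\tau$ and $\epsilon=0$, it is (1.4), with $\Delta=\Theta-\rho$ and $U=H+\rho G$. Unprimed symbols refer to that case.

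**Lemma 2.2.** *The following bounds hold uniformly in the blocks and in $\epsilon$.*

*(i) The map $z'\mapsto G'$ is causal and $C$-Lipschitz. The norms of $R'$, $\Delta'$ and $\Phi'_{kl}$ are at most $C$, and $\|\Psi'_{kl}-\Psi'_{k-1,l}\|\le C/d$.*

*(ii) $\mathbb E\|G'\|^2\le Cd$, $\ \mathbb E\|X'_k\|^2\le C$, $\ \|\operatorname{Cov}X'_k\|\le C/d$ and $\|\operatorname{Cov}z'\|\le C$.*

*(iii) If $\epsilon=0$, or if $(l,k]$ contains no $t_b$, then*

$$\mathbb E\|X'_k-X'_l\|^2\le C\frac{(k-l)^2}{d^2}+\frac Cd\sum_{l<i\le k}\mathbb E\,G_i'^2.$$

Now fix

$$\delta=d^{-1/10},\qquad\epsilon=\delta^{3/2},$$

and form the blocks greedily with the weights $1+\mathbb E\,G_k^2$. Then $M\le C/\delta$. Call a block *composite* if it contains more than one batch. A composite block has weight at most $\delta d$.

**Lemma 2.3.** *There is a coupling with*

$$\mathbb E\Big[\max_k\|X_k-X'_k\|^2+\tfrac1d\|G-G'\|^2+\tfrac1d\|U-U'\|^2\Big]\le C\delta.$$

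*Also, with the first maximum taken over composite blocks,*

$$\mathbb E\max_b\max_{k\in I_b}\Big(\|X_k-X_{t_{b-1}}\|^2+\tfrac1d\|G_{I_b}\|^2\Big)\le C\delta.$$

The coarse process has an algorithmic counterpart. Define $\rho'$ as in (1.3), with $\tau'$ in place of $\tau$. For $y=(u,v_1,\dots,v_M)\in\mathbb R^{n+Md}$, define $\mathsf x_b(y)$ and $\mathsf g(y)$ by

$$\mathsf x_b=x_0-d^{-1/2}\sum_{b'\le b}v_{b'},\qquad\mathsf g=\Gamma(u+\rho'\mathsf g).$$

Let $\zeta\in\mathbb R^n$ and $\zeta^1,\dots,\zeta^M\in\mathbb R^d$ be standard Gaussian vectors, independent of each other and of $A$. Realize these and $A$ as $\sqrt\kappa$-Lipschitz linear functions of one standard Gaussian vector $\omega$, using the Hilbert–Schmidt norm for $A$. *Coarse SGD* is the solution $y(\omega)$ of

$$u_k=a_k\cdot\mathsf x_{b-1}(y)+\epsilon\zeta_k\quad(k\in I_b),\qquad v_b=d^{-1/2}\sum_{k\in I_b}\mathsf g_k(y)\,a_k+\epsilon\zeta^b. \tag{2.5}$$

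We compare it with the vector $Y$ whose components are

$$u=U'-\rho'G',\qquad v_b=\sqrt d\,(X'_{t_{b-1}}-X'_{t_b}).$$

Note that $\mathsf g(Y)=G'$ and $\mathsf x_b(Y)=X'_{t_b}$.

**Lemma 2.4.** *The relative entropy of the law of $Y$ with respect to the law of $y(\omega)$ is at most*

$$C\big(M\epsilon^{-2}\sqrt d+M\epsilon^{-4}\big)\le C\delta d.$$

**Proof of Theorem 1.5.** Let $\pi$ and $\bar\pi$ be the densities of $y(\omega)$ and $Y$. Tilt the law of $\omega$ by $(\bar\pi/\pi)(y(\omega))$. The tilted law has the relative entropy bounded in Lemma 2.4, and under it $y$ has the law of $Y$. Apply Talagrand's inequality and glue the resulting coupling to that of Lemma 2.3. This gives a standard Gaussian $\omega$ and a vector $\omega^*$ such that

$$y(\omega^*)=Y,\qquad\mathbb E\,\mathsf d^2\le C\delta,\qquad\text{where }\mathsf d:=d^{-1/2}\|\omega-\omega^*\|.$$

We run (1.1) on $A=A(\omega)$, and mark functions of $\omega^*$ with a star.

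Outside an event of probability $C\delta$, the event $\mathcal E$ holds, $\mathsf d\le1$, and $G',\zeta,\zeta^b$ all have norm at most $C\sqrt d$. The same bound then holds for $A^*,\zeta^*,\zeta^{*b}$. By (2.5),

$$X'_{t_b}=x_0-\frac1d\sum_{l\le t_b}G'_la^*_l-\epsilon d^{-1/2}\sum_{b'\le b}\zeta^{*b'}. \tag{2.6}$$

Define $L'$ as $L$ was defined, with $\tau'$ in place of $\tau$. Substituting (2.6) into the equation for $u$ gives

$$U'=A^*x_0-(L'^*-\rho')G'+\nu,\qquad\|\nu\|\le\epsilon\|\zeta^*\|+\epsilon d^{-1/2}\|A^*\|\sum_b\|\zeta^{*b}\|\le C\sqrt{\delta d}.$$

Deleting entries decreases the Hilbert–Schmidt norm, so

$$\|L'^*-L'\|\le d^{-1}\|A^*A^{*T}-AA^T\|_{HS}\le C\mathsf d. \tag{2.7}$$

The matrix $E-(L'-\rho')$ is the direct sum of the $E_{I_bI_b}$. These vanish on single batches, so its norm is at most $C\sqrt\delta$ by Lemma 2.1(ii). Hence

$$U'=Ax_0-EG'+\mathsf r,\qquad\|\mathsf r\|\le C\sqrt d\,(\mathsf d+\sqrt\delta).$$

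Since $G'=\Gamma(U')$, Lemma 2.1(iii) and (2.6) give

$$d^{-1/2}\|\mathbf g-G'\|+d^{-1/2}\|h+\rho\mathbf g-U'\|+\max_b\|x_{t_b}-X'_{t_b}\|\le C(\mathsf d+\sqrt\delta).$$

Any remaining $k\in\mathcal T$ lies in a composite block $I_b$, where

$$\|x_k-x_{t_{b-1}}\|\le Cd^{-1/2}\big(\|G_{I_b}\|+\|\mathbf g-G\|\big).$$

Lemma 2.3 and the identity $H=U-\rho G$ now prove the first claim, since $\sqrt\delta=d^{-1/20}$.

For the second claim, normalize $\|q\|_{C^2}=1$. By Lemma 2.2(ii) and Gaussian concentration, with overwhelming probability

$$\max_k\|X_k\|\le C,\qquad\max_k|q(X_k)-\mathbb E\,q(X_k)|\le d^{-1/4}.$$

By the first claim and Markov's inequality, the set $\mathcal A\subset\mathcal E$ of those $\omega$ for which the desired bound holds with a suitable constant has probability at least $1/2$. By Gaussian concentration, with overwhelming probability $\omega$ belongs to $\mathcal E$ and lies within distance $d^{1/4}$ of a point of $\mathcal A$. The estimate (2.7), applied to $L$, and Lemma 2.1(iii) show that the two runs of SGD then differ by at most $Cd^{-1/4}$. This proves the second claim. ∎

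## 3 Controlling the errors

### 3.1 The entropy bound

*Proof of Lemma 2.4.* In this subsection we drop the primes on $X,G,z,\xi,R,\Phi$. Put

$$\Theta'_{kl}=\Delta'_{kl}+\rho'_{kl}=\tfrac1d\langle K_{kl},\Phi_{\tau'(k),l}\rangle.$$

Order the coordinates of $y$ as $u_{I_1},v_1,u_{I_2},v_2,\dots$.

*The two densities.* Equation (2.5) has the form $y=T(y)a+\text{noise}$. Here $a$ stacks the data, the noise is $N(0,\epsilon^2I)$, and each group of rows of $T(y)$ depends only on earlier groups of coordinates. Given $a$, the density at $y$ is therefore the $N(0,\epsilon^2I)$ density evaluated at $y-T(y)a$. Averaging over $a$ with $y$ fixed shows that $\pi(y)$ is the value at $y$ of the $N(0,S(y))$ density, where

$$S(y)=\epsilon^2I+T(y)\operatorname{Cov}(a)T(y)^T.$$

Let $\Xi_b=d^{-1/2}\sum_{k\in I_b}\xi_k$, let $Z=(z,\Xi_1,\dots,\Xi_M)$, and let $\bar S=\operatorname{Cov}Z\succeq\epsilon^2I$. Write $X^k=X_{\tau'(k)}$. By induction, the $X^k$ depend on $\xi$ only through $\Xi$, and $\partial X^k/\partial\Xi_b=-d^{-1/2}\Phi_{\tau'(k),l}$ for every $l\in I_b$. The components of $Y-Z$ are

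$$-\Theta'G\qquad\text{and}\qquad d^{-1/2}\sum_{k\in I_b}\sum_lR_{kl}K_{kl}X^l. \tag{3.1}$$

Each depends only on earlier coordinates of $Z$. Thus $Z\mapsto Y$ is a bijection with unit Jacobian, and $\bar\pi(Y)$ is the $N(0,\bar S)$ density at $Z$. With $S=S(Y)$, the relative entropy $\mathcal H$ satisfies

$$2\mathcal H=\mathbb E\big[\log\det S-\log\det\bar S\big]+\mathbb E\big[Y^TS^{-1}Y-Z^T\bar S^{-1}Z\big].$$

*Two cancellations.* The matrix $\bar S$ is block diagonal for the splitting $(z,\Xi)$. By the definition of the coarse process, its two diagonal blocks are those of $\mathbb ES$. Concavity of $\log\det$ therefore bounds the first term by

$$\mathbb E\operatorname{tr}\big(\bar S^{-1}(S-\bar S)\big)=0.$$

Put $\chi=\bar S^{-1}Z$ and $e=Y-S\chi$. Then

$$Y^TS^{-1}Y-Z^T\bar S^{-1}Z=\chi\cdot(Y-Z)+\chi\cdot e+e^TS^{-1}e.$$

Integration by parts gives $\mathbb E\,\chi\cdot(Y-Z)=\mathbb E\operatorname{div}_Z(Y-Z)$, and this is zero by triangularity. Hence

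$$2\mathcal H\le\big(\mathbb E\|\chi\|^2\,\mathbb E\|e\|^2\big)^{1/2}+\epsilon^{-2}\,\mathbb E\|e\|^2. \tag{3.2}$$

*The residual.* Write $\chi=(\alpha,\beta_1,\dots,\beta_M)$, and put $\beta^l=\beta_b$ for $l\in I_b$. The covariance of $\chi$ has norm at most $\epsilon^{-2}$. The pair $(G,\alpha)$ is a function of $z$, and it is independent of the $X^k$ and $\beta^l$, which are functions of $\Xi$. Integration by parts gives

$$\mathbb E\,G_k\alpha_l=R_{kl},\qquad d^{-1/2}\,\mathbb E\,(X^k)^TK_{kl}\beta^l=-\Theta'_{kl}.$$

Now expand $e=(Y-Z)-(S-\bar S)\chi$. The terms (3.1) exactly center the contributions of the off-diagonal blocks of $S$. Writing $[F]^\circ=F-\mathbb EF$, the $u$- and $v$-components of $e$ are

$$-e^u_k=\sum_l\big[(X^k)^TK_{kl}X^l\big]^\circ\alpha_l+d^{-1/2}\sum_l\big[(X^k)^TK_{kl}\beta^l\big]^\circ G_l,$$

$$-e^v_b=d^{-1/2}\sum_{k\in I_b}\sum_l[G_k\alpha_l]^\circ K_{kl}X^l+d^{-1}\sum_{k\in I_b}\sum_l[G_kG_l]^\circ K_{kl}\beta^l.$$

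By Poincaré's inequality and Lemma 2.2(ii), the two brackets in $e^u_k$ have variances at most $C\|K_{kl}\|^2/d$ and $C\|K_{kl}\|^2\epsilon^{-2}$, respectively. Independence and Cauchy–Schwarz give

$$\mathbb E\|e^u\|^2\le\frac Cd\sum_{k,l}\|K_{kl}\|\big(\mathbb E\,\alpha_l^2+\epsilon^{-2}\,\mathbb E\,G_l^2\big)\le C\epsilon^{-2}.$$

For $e^v_b$, view functions of $z$ as functions of an underlying standard Gaussian vector. Suppose that $F$ and $\hat F$ take values in $\mathbb R^n$ and have Lipschitz constants $\Lambda$ and $\hat\Lambda$ in this sense. Let the vectors $p_l$ be independent of $z$. Condition on $(p_l)$ and apply Poincaré's inequality to each coordinate:

$$\begin{aligned}\mathbb E\Big\|\sum_{k\in I_b,\,l}[F_k\hat F_l]^\circ K_{kl}p_l\Big\|^2&\le2\Lambda^2\sum_{k\in I_b}\mathbb E\Big\|\sum_l\hat F_lK_{kl}p_l\Big\|^2+2\hat\Lambda^2\sum_l\mathbb E\Big\|\sum_{k\in I_b}F_kK_{kl}p_l\Big\|^2\\&\le2\kappa^2\big(\Lambda^2\,\mathbb E\|\hat F\|^2+\hat\Lambda^2\,\mathbb E\|F\|^2\big)\max_l\mathbb E\|p_l\|^2.\end{aligned}$$

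The Lipschitz constants of $G$ and $\alpha$ are at most $C$ and $\epsilon^{-1}$. Apply the bound to $(G,\alpha,X^l)$ and to $(G,G,\beta^l)$, using $\mathbb E\|\beta^l\|^2\le d\epsilon^{-2}$. This gives $\mathbb E\|e^v_b\|^2\le C\epsilon^{-2}$.

Altogether $\mathbb E\|e\|^2\le CM\epsilon^{-2}$, while $\mathbb E\|\chi\|^2\le CMd\epsilon^{-2}$. By (3.2),

$$\mathcal H\le C\big(M\epsilon^{-2}\sqrt d+M\epsilon^{-4}\big)\le C(d^{9/10}+d^{7/10})\le C\delta d.\qquad∎$$

### 3.2 Stability of SGD

*Proof of Lemma 2.1.* Let $F=(AA^T-\mathbb EAA^T)/d$. For a unit vector $u$, the Gaussian vector $A^Tu$ has covariance of norm at most $\kappa$. Use Bernstein's inequality for $\|A^Tu\|^2$, a $1/4$-net as in [Ver, §4.6], and a union bound over intervals. With overwhelming probability,

$$\|F_{II}\|\le C\sqrt{(|I|+\log^2d)/d}\qquad\text{for all intervals }I.$$

Call this event $\mathcal E$. Taking $I=\{1,\dots,n\}$ bounds $\|A\|$.

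Bisect $I$ repeatedly. The strictly lower triangular part of $F_{II}$ is a sum over $O(\log d)$ levels. Level $j$ is a direct sum of submatrices of $F_{I'I'}$, for disjoint intervals $I'$ with $|I'|\le2^{-j}|I|+1$. Summing over levels bounds the norm of this triangular part by the right side of (ii). The matrix $E_{II}$ is this triangular part minus the direct sum of the triangular parts for the batches in $I$. This proves (ii), and in particular $\|E\|\le C$.

For (iii), the mean value theorem gives

$$(I+BE)(\mathbf g-\hat g)=-B\mathsf r,$$

with $B$ causal and $\|B\|\le\kappa$. By (ii) and greedy merging, there is a partition into at most $C$ blocks, on each of which $\|E_{II}\|\le1/(2\kappa)$. The matrix $I+BE$ is block lower triangular and bounded, and its diagonal blocks have inverses of norm at most $2$. Hence $\|(I+BE)^{-1}\|\le C$, which proves (iii). Taking $\hat g=\Gamma(0)$ and $\mathsf r=E\hat g-Ax_0$ bounds $\|\mathbf g\|$. ∎

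*Proof of Proposition 1.4.* The matrix $Dg$ is block diagonal with bounded Lipschitz blocks, which gives Assumption 1.2. It remains to bound $D\Gamma=(I+Dg\,\rho)^{-1}Dg$. In case (b), use the Neumann series. In case (c), each factor of $\rho$ moves to a later use of the same sample. The Neumann series then has at most $\kappa$ terms.

In case (a), linearize (1.3) along a perturbation $\dot u$. The teacher components of $g$ vanish, so those of $\dot h$ equal those of $\dot u$. On the student components,

$$\dot g=p+O(\|\dot u\|),\qquad p=N\dot h,\qquad\dot h=\tilde u-\rho p,$$

where $0\preceq N\preceq\gamma\Lambda I$ and $\|\tilde u\|\le C\|\dot u\|$. Let $\bar\sigma=\max_k\frac1d\operatorname{tr}K_{kk}$. Since $\mathbb EAA^T\succeq0$, we have $\rho+\rho^T\succeq-\bar\sigma I$. Thus

$$\|p\|^2\le\gamma\Lambda\,p\cdot\dot h\le\gamma\Lambda\|p\|\|\tilde u\|+\tfrac12\gamma\Lambda\bar\sigma\|p\|^2,$$

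and so $\|p\|\le C\|\dot u\|$. ∎

### 3.3 Bounds for the homogenized process

Let $\Pi_t$ be the projection onto the first $t$ coordinates.

*Proof of Lemma 2.2.* Put $\lambda=8\kappa^4$ and $\varpi_k=e^{-\lambda\tau'(k)/d}$. For a matrix $B$, let $\tilde B_{kl}=\varpi_kB_{kl}/\varpi_l$. If $B$ is causal, then $\|\tilde B\|\le\|B\|$. To see this, write $\sum_k\varpi_k^2y_k^2$ as a nonnegative combination of the $\|\Pi_{t_b}y\|^2$, and use $\Pi_{t_b}B=\Pi_{t_b}B\,\Pi_{t_b}$.

The Jacobian of $z'\mapsto G'$ is $J'=(I+D\Gamma(U')\Delta')^{-1}D\Gamma(U')$. We prove by induction on $b$ that, for all $k\le t_b$ and all $l$,

$$\frac{\varpi_k}{\varpi_l}\|\Psi'_{\tau'(k),l}\|\le\frac{4\kappa^2}\lambda,\qquad\|\Pi_{t_b}\tilde J'\|\le2\kappa. \tag{3.3}$$

The induction hypothesis gives, for $i,j\le t_{b-1}$,

$$\frac{\varpi_j}{\varpi_l}\|\Phi'_{\tau'(j),l}\|\le2,\qquad\sum_{j'}|\tilde R'_{ij'}|\,\|K_{ij'}\|\le2\kappa^2.$$

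Since $\tau'(i)\le i-1$, we also have $\frac1d\sum_{i\le\tau'(k)}\varpi_k/\varpi_i\le1/\lambda$. Inserting these bounds into (2.4) gives the first inequality in (3.3). The Schur test then gives

$$\|\Pi_{t_b}\tilde\Delta'\|\le4\kappa^3/\lambda=1/(2\kappa),$$

and a Neumann series gives the second inequality. As $e^{-\lambda\kappa}\le\varpi_k\le1$, part (i) follows from (3.3) and (2.4).

The mean of $X'_k$ is bounded by Gronwall's inequality. Its fluctuation is $-\frac1d\sum_{l\le k}\Phi'_{kl}\xi'_l$, so

$$\|\operatorname{Cov}X'_k\|\le Cd^{-2}\big(\mathbb E\|\Pi_kG'\|^2+M\epsilon^2d\big).$$

The input $\Delta'\Gamma(0)$ to the map $z'\mapsto G'$ produces the output $\Gamma(0)$. Therefore, for each block end $t$,

$$\mathbb E\|\Pi_tG'\|^2\le Cd+C\,\mathbb E\|\Pi_tz'\|^2\le Cd+C\sum_{k\le t}\mathbb E\|X'_{\tau'(k)}\|^2.$$

Combining the last two displays and applying Gronwall's inequality over blocks gives the first three bounds in (ii). The Schur test gives the fourth.

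Finally, the drift in (2.3) has $L^2$ norm at most $C/d$ per step. When no added noise occurs in $(l,k]$, we have $\mathbb E\|\sum_{l<i\le k}\xi'_i\|^2\le\kappa d\sum_{l<i\le k}\mathbb E\,G_i'^2$. This proves (iii). ∎

### 3.4 Removing the blocks

*Proof of Lemma 2.3.* Take $(z,z')$ and $(\xi,\xi')$ to be independent Gaussian families with cross-covariances

$$\mathbb E\,z_kz'_l=\mathbb E\,X_{\tau(k)}^TK_{kl}X'_{\tau'(l)},\qquad\mathbb E\,\xi_k\xi_l'^{\,T}=\mathbb E[G_kG'_l]\,K_{kl}.$$

They are constructed batch by batch. Positive semidefiniteness follows as after (1.5), using the same copy $\tilde a$ for both processes. For $t\in\mathcal T$, set

$$p(t)=\max_{k\le t}\max_l\|\Psi_{kl}-\Psi'_{kl}\|,\qquad\varphi(t)=p(t)^2+\max_{k\le t}\mathbb E\|X_k-X'_k\|^2,$$

$$m_k=\frac1d\Big(1+\sum_l\|K_{kl}\|\,\mathbb E\,G_l'^2\Big),\qquad F(t)=\delta+\sum_{k\le t}m_k\varphi(\tau(k)).$$

Then $\sum_km_k\le C$. We show that $\varphi(t)\le CF(t)$.

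The interval $(\tau'(k),\tau(k)]$ has length at most $\delta d$ and contains no block end. Each index belongs to at most $\delta d$ of these intervals. Lemma 2.2(i) and (iii) therefore give

$$|\Delta_{kl}-\Delta'_{kl}|\le\|K_{kl}\|\big(p(\tau(k))+C\delta\big),\qquad\frac1d\sum_{k\le t}\mathbb E\|X_{\tau(k)}-X'_{\tau'(k)}\|^2\le CF(t). \tag{3.4}$$

We also have $\mathbb E(z_k-z'_k)^2\le\kappa\,\mathbb E\|X_{\tau(k)}-X'_{\tau'(k)}\|^2+\epsilon^2$. With (3.4) and Cauchy–Schwarz, this gives

$$\mathbb E\|\Pi_t(z-z')\|^2+\mathbb E\|\Pi_t(\Delta-\Delta')G'\|^2+\|\Pi_t(\Delta-\Delta')\|_{HS}^2\le CdF(t).$$

The vector $G'$ is the image of $z'+(\Delta-\Delta')G'$ under the causal Lipschitz map $z\mapsto G$. Hence

$$\mathbb E\|\Pi_t(G-G')\|^2+\mathbb E\|\Pi_t(U-U')\|^2\le CdF(t). \tag{3.5}$$

Apply (2.1) to the two Jacobians, and use (2.2) and causality. The result is $\|\Pi_t(R-R')\|_{HS}^2\le CdF(t)$, so

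$$\frac1d\sum_{i\le t}\sum_j|R_{ij}-R'_{ij}|\,\|K_{ij}\|\le CF(t)^{1/2}. \tag{3.6}$$

Subtract the two versions of (2.4). For $k\le t$,

$$\|\Psi_{kl}-\Psi'_{kl}\|\le CF(t)^{1/2}+\frac Cd\sum_{j\le t}\Big(1_{\tau'(j)<l\le\tau(j)}+p(\tau(j))+\delta\Big)\le CF(t)^{1/2}.$$

Next subtract the recursions for $X$ and $X'$. For $k\le t$, the noise terms satisfy

$$\mathbb E\Big\|\frac1d\sum_{i\le k}(\xi_i-\xi'_i)\Big\|^2\le\frac\kappa d\,\mathbb E\|\Pi_t(G-G')\|^2+M\epsilon^2\le CF(t).$$

The drift terms differ by at most $CF(t)^{1/2}$ in $L^2$, by (3.6) and (3.4). Thus $\varphi\le CF$. Gronwall's inequality gives $\varphi\le C\delta$, and hence $F\le C\delta$. With (3.5), this proves the first claim with the maximum outside the expectation.

Each $X_k-X'_k$ is Gaussian with covariance of norm at most $C/d$. By Gaussian concentration, moving the maximum inside the expectation costs at most $Cd^{-1}\log d\le\delta$.

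For the second claim, Lemma 2.2(iii) and the choice of weights give $\mathbb E\|X_k-X_{t_{b-1}}\|^2\le C\delta$ on composite blocks. The same concentration argument then handles the maximum. Finally, on a composite block $\|G_{I_b}\|$ has mean at most $\sqrt{\delta d}$ and variance at most $C$. Hence $\mathbb E\max_b\|G_{I_b}\|^2\le2\delta d+CM\le C\delta d$. ∎

## 4 Stationary streams

### 4.1 The diffusion limit

*Proof of Theorem 1.6.* The recursion (1.6) has the form (1.1), with the columns of $A_k$ forming one batch, so Theorem 1.5 applies. Indices now count batches, and we suppress the column indices.

*Fading memory.* Consider the filter equation $H=z-\rho f(H)$, and let $N=Df(H)$. Then $\partial H/\partial z=(I+\rho N)^{-1}=I-\rho\,D\Gamma$ has norm at most $C$. Conjugation by $\operatorname{diag}(e^{ck})$ leaves $N$ unchanged and changes $\rho$ by at most $Cc$ in norm. For small $c$, the conjugated inverse is therefore still bounded, which gives

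$$|\partial H_k/\partial z_l|\le Ce^{-c(k-l)}.$$

Higher derivatives of $H$ are obtained by applying $-(I+\rho N)^{-1}\rho$ to products of lower derivatives, for example to $D^2f[\partial H,\partial H]$. After decreasing $c$, we obtain

$$|\partial_{l_1}\cdots\partial_{l_i}\Gamma_k|\le Ce^{-c(k-\min(l_1,\dots,l_i))},\qquad i=1,2,3, \tag{4.1}$$

and these derivatives vanish if any index exceeds $k$. Also $|\Gamma_k(0)|\le C$, because the constant output $f(0)$ is produced by a bounded input.

*The coefficients.* Let $\operatorname{tr}P\le C$. Starting the filter earlier changes its input at time $i\ge1$ by $O(e^{-ci})$ in $L^2$. By (4.1) and stationarity, the limits defining $R_j(P)$ and $Q_j(P)$ exist, with exponential convergence.

Next let $z$ and $\hat z$ be centered Gaussian sequences with bounded variances. Suppose their covariances at $(l,l')$ differ by at most $\varsigma(1+|k-l|+|k-l'|)$. Gaussian interpolation and (4.1) give

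$$\big|\mathbb E\,\partial_{k-j}\Gamma_k(z)-\mathbb E\,\partial_{k-j}\Gamma_k(\hat z)\big|+\big|\mathbb E\,\Gamma_k\Gamma_{k-j}^T(z)-\mathbb E\,\Gamma_k\Gamma_{k-j}^T(\hat z)\big|\le C\varsigma(1+j). \tag{4.2}$$

In particular, on sets of bounded trace, $B$ and $\Sigma$ are Lipschitz from the trace norm to the operator norm. For every $P\succeq0$ we have $\|B(P)\|\le C$ and $\|\Sigma(P)\|\le C(1+\operatorname{tr}P)$. Also $\Sigma(P)\succeq0$, since it is the limit of $k^{-1}\operatorname{Cov}\sum_{i\le k}\tilde A_i\Gamma_i(z)$ for an independent copy $\tilde A$ of the data.

The second moment equation for (1.7) is

$$\dot P=-B(P)P-PB(P)^T+\Sigma(P)/d. \tag{4.3}$$

Solving the linear equation with frozen coefficients preserves positive semidefiniteness. Picard iteration in the trace norm therefore gives a unique solution of (4.3), with $\operatorname{tr}P_t\le C$ for $t\le\kappa$. Given $P_t$, equation (1.7) is linear and has a unique solution.

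*Reduction of (1.4).* By Lemma 2.2(i), for $l<k$,

$$\Phi_{k-1,l}=I+O((k-l)/d),\qquad|\Delta_{kl}|\le Cd^{-1}e^{-c(k-l)}.$$

From $G=\Gamma(z-\Delta G)$ and (4.1),

$$\max_k\|G_k\|_{L^2}\le C+\frac Cd\max_k\|G_k\|_{L^2}.$$

Hence $\|G_k\|_{L^2}\le C$ and $\|U_k-z_k\|_{L^2}\le C/d$. The Jacobian of $z\mapsto G$ satisfies $J=D\Gamma(U)-D\Gamma(U)\Delta J$. It follows that

$$R_{kl}=\mathbb E\,\partial_l\Gamma_k(z)+O(1/d),\qquad\mathbb E\,G_kG_l^T=\mathbb E\,\Gamma_k\Gamma_l^T(z)+O(1/d).$$

Lemma 2.2(iii) now gives $\mathbb E\|X_k-X_l\|^2\le C|k-l|/d$. Put $P^k=\mathbb E\,X_kX_k^T$. Then (4.2), with $\varsigma=Cd^{-1/2}$, compares $z$ to the stationary sequence associated with $P^{k-1}$. Write $\iota_k=d^{-1/2}+e^{-ck}$. Summing against the exponentially decaying $K_j$ shows that, in $L^2$,

$$\sum_lR_{kl}K_{kl}X_{l-1}=B(P^{k-1})X_{k-1}+O(\iota_k).$$

Let $\xi_k$ now denote the total noise in batch $k$. We have

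$$\mathbb E\,\xi_kX_{k-1}^T=-\frac1d\sum_{l<k}\mathbb E[\xi_k\xi_l^T]\,\Phi_{k-1,l}^T.$$

The same comparison therefore gives, in operator norm,

$$\mathbb E\,\xi_k\xi_k^T-d\,\mathbb E\big[\xi_kX_{k-1}^T+X_{k-1}\xi_k^T\big]=\Sigma(P^{k-1})+O(\iota_k).$$

Expand $X_kX_k^T$ using (1.4). The remaining terms, which are products of the drift with itself or with the noise, have expected trace norm $O(d^{-3/2})$. So $P^k-P^{k-1}$ is one Euler step of size $1/d$ for (4.3), with an error $O(\iota_k/d)$ in trace norm. Likewise,

$$\mathbb EX_k-\mathbb EX_{k-1}=-\tfrac1dB(P^{k-1})\,\mathbb EX_{k-1}+O(\iota_k/d).$$

These errors sum to $O(d^{-1/2})$. Gronwall's inequality gives $|\mathbb E\,q(X_k)-\mathbb E\,q(\mathcal X_{k/d})|\le C\|q\|_{C^2}d^{-1/2}$, and Theorem 1.5 completes the proof. ∎

### 4.2 Linear updates

Consider the recursion $\theta_k=\theta_{k-1}-\frac\gamma da_k(b_k\cdot\theta_{k-1}-y_k)$, with $(a_k,b_k,y_k)$ stationary and Gaussian. It has the form (1.6), with $x=(\theta,1)$, columns $(a_k,0)$ and $(b_k,-y_k)$, and $f(h^1,h^2)=(\gamma h^2,0)$.

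The filter is convolution of the second input with $\gamma\phi_j$, where (1.8) is used with $\sigma_j=\frac1d\mathbb E\,b_j\cdot a_0$. It satisfies Assumption 1.3 when $\phi$ is bounded on the closed unit disc. In (1.7), the drift of $\theta$ is

$$-\gamma\sum_{j\ge0}\phi_j\big(\mathbb E[a_jb_0^T]\,\theta-\mathbb E[a_jy_0]\big). \tag{4.4}$$

The matrix $\Sigma$ is $\gamma^2\sum_jc_j\,\mathbb E\,a_ja_0^T$, where $c_j$ is the autocovariance of the second input after convolution with $(\phi_j)$.

*Proof of Corollary 1.7.* Apply this to the error $\theta-\tilde\theta$, with $b_k=a_k$ and $y_k=w_k$. On the unit circle,

$$2\operatorname{Re}(1/\phi)=2-\gamma\sigma_0+\gamma s\ge1/\kappa.$$

By the minimum principle for harmonic functions, $|\phi|\le2\kappa$ on the disc. The second input has spectral density $\mathbb E\,V^T\hat KV+s_w$, which gives the stated diffusion.

By Parseval's identity, $\sum_j\phi_jV^TK_jV=\int\operatorname{Re}(\phi)\,V^T\hat KV$. Itô's formula and the identity

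$$2\operatorname{Re}\phi=|\phi|^2(2-\gamma\sigma_0+\gamma s) \tag{4.5}$$

then give (1.9).

In the autoregressive case, $\hat K=sK$ with

$$s=\frac{1-r^2}{|1-re^{-i\vartheta}|^2},\qquad\phi(\lambda)=\frac{1-r\lambda}{1-r(1-\gamma)\lambda}.$$

Hence $\int s\operatorname{Re}\phi=\phi(r)=\mu_1$ and $\int s|\phi|^2=\mu_2$. Integrating (4.5) against $s$ gives $\int s^2|\phi|^2=\mu_3$. The drift is thus $-\gamma\mu_1KV$, and the noise covariance is $\frac{\gamma^2}d(2\mu_3\mathscr P+\mu_2\eta^2)K$. Variation of constants gives the Volterra equation. ∎

*Proof of Corollary 1.8.* Here $b_k=a_k-\beta a_{k+1}$ and $y_k=u\cdot a_k$. Thus $\sigma_j=(1-\beta r)r^j$, and

$$\phi(\lambda)=\frac{1-r\lambda}{1-r(1-\gamma')\lambda},$$

which is bounded on the disc. Moreover,

$$\mathbb E\,a_jb_0^T=(r^j-\beta r^{|j-1|})I,\qquad\mathbb E\,a_jy_0=r^ju.$$

Let $\mu=\phi(r)=(1-r^2)/(1-r^2(1-\gamma'))>0$. Then

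$$\sum_{j\ge0}\phi_jr^{|j-1|}=r+\frac{\mu-1}r=r(1-\gamma')\mu.$$

By (4.4), the mean $\bar\theta$ of the limit solves

$$\dot{\bar\theta}=-\gamma\mu\big((1-\beta(1-\gamma')r)\,\bar\theta-u\big).$$

Since $1-\beta(1-\gamma')r>0$, it converges to the stated vector. ∎

## References

[BG] G. Ben Arous and A. Guionnet. Large deviations for Langevin spin glass dynamics. *Probab. Theory Related Fields* 102 (1995).

[BGJ] G. Ben Arous, R. Gheissari and A. Jagannath. High-dimensional limit theorems for SGD: effective dynamics and critical scaling. *Comm. Pure Appl. Math.* 77 (2024).

[BJNNW] G. Bresler, P. Jain, D. Nagaraj, P. Netrapalli and X. Wu. Least squares regression with Markovian data: fundamental limits and algorithms. arXiv:2006.08916.

[BMKP] B. Bordelon, P. Masset, H. Kuo and C. Pehlevan. Loss dynamics of temporal difference reinforcement learning. arXiv:2307.04841.

[BMN] R. Berthier, A. Montanari and P.-M. Nguyen. State evolution for approximate message passing with non-separable functions. *Inf. Inference* 9 (2020).

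[CCM] M. Celentano, C. Cheng and A. Montanari. The high-dimensional asymptotics of first order methods with random data. arXiv:2112.07572.

[CMM] E. Cornacchia, D. Mikulincer and E. Mossel. The benefits of temporal correlations: SGD learns k-juntas from random walks efficiently. arXiv:2605.10237.

[CP] E. Collins-Woodfin and E. Paquette. High-dimensional limit of one-pass SGD on least squares. arXiv:2304.06847.

[CPPS] E. Collins-Woodfin, C. Paquette, E. Paquette and I. Seroussi. Hitting the high-dimensional notes: an ODE for SGD learning dynamics on GLMs and multi-index models. arXiv:2308.08977.

[FW] Z. Fan and L. Wang. High-dimensional learning dynamics of multi-pass stochastic gradient descent in multi-index models. arXiv:2601.21093.

[GTMKZ] C. Gerbelot, E. Troiani, F. Mignacco, F. Krzakala and L. Zdeborová. Rigorous dynamical mean field theory for stochastic gradient descent methods. arXiv:2210.06591.

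[HCX] D. Huo, Y. Chen and Q. Xie. Bias and extrapolation in Markovian linear stochastic approximation with constant stepsizes. arXiv:2210.00953.

[KY] H. Kushner and G. Yin. *Stochastic Approximation and Recursive Algorithms and Applications.* Springer, 2003.

[PPAP] C. Paquette, E. Paquette, B. Adlam and J. Pennington. Homogenization of SGD in high-dimensions: exact dynamics and generalization properties. arXiv:2205.07069.

[Ree] G. Reeves. Dimension-free bounds for generalized first-order methods via Gaussian coupling. arXiv:2508.10782.

[SS] D. Saad and S. Solla. Exact solution for on-line learning in multilayer neural networks. *Phys. Rev. Lett.* 74 (1995).

[Tal] M. Talagrand. Transportation cost for Gaussian and other product measures. *Geom. Funct. Anal.* 6 (1996).

[Ver] R. Vershynin. *High-Dimensional Probability.* Cambridge University Press, 2018.
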